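\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tl}{\operatorname{tail}}
\newcommand{\hd}{\operatorname{head}}

\title{Directed Hamilton cycles, minimum semidegree\\ and bipartite holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$(s,t)$-bipartite-hole} in a digraph is a pair of disjoint vertex sets, of sizes $s$ and $t$, with no arc from the first to the second. We determine the minimum semidegree that forces a Hamilton cycle in a digraph with no $(k,k)$-bipartite-hole: for all large $k$ it is exactly $2k-1$. The previous bound, due to Krivelevich, Kwan and Sudakov, was $4k$.

More generally, if there is no $(s,t)$-bipartite-hole, then minimum semidegree $s+t-1$ suffices whenever $s$ and $t$ are large and within a constant factor of each other, and $(1+o(1))(s+t)$ suffices whatever their ratio. This carries the bipartite-hole theorem of McDiarmid and Yolov over to digraphs, exactly in the first case and asymptotically in the second.
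\end{abstract}

\section{Introduction and statement of results}

Sufficient conditions for Hamiltonicity are usually much harder to prove for digraphs than for graphs; see the survey~\cite{KO}. Our digraphs have no loops or repeated arcs, but may have opposite arcs, and all paths and cycles are directed. The \emph{minimum semidegree} $\delta^0(D)$ is the least of all the in-degrees and out-degrees in $D$. The directed form of Dirac's theorem is due to Ghouila-Houri~\cite{GH}.

\begin{thm}[Ghouila-Houri's Theorem]\label{thm:GH}
A digraph $D$ with $n\ge2$ vertices and $\delta^0(D)\ge n/2$ is Hamiltonian.
\end{thm}

For graphs, McDiarmid and Yolov~\cite{MY} discovered that the degrees need not be compared with the number of vertices. It is enough to compare them with the size of a missing bipartite hole. Their notion makes sense for digraphs too.

\begin{define}
An \emph{$(s,t)$-bipartite-hole} in a digraph $D$ is a pair $(S,T)$ of disjoint vertex sets with $|S|=s$, $|T|=t$ and no arc from $S$ to $T$. We write $\ta(D)$ for the minimum of $s+t-1$ over all positive integers $s,t$ for which $D$ has no such hole.
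\end{define}

View a graph as a digraph by replacing each edge with two opposite arcs. The theorem of~\cite{MY} says that a graph $G$ on at least three vertices is Hamiltonian if $\delta(G)\ge\ta(G)$. Its proof reverses parts of a path, which cannot be done in a digraph.

What minimum semidegree is needed in the directed case? The best answer we know of is due to Krivelevich, Kwan and Sudakov~\cite{KKS}: a digraph with no $(k,k)$-bipartite-hole is Hamiltonian if $\delta^0\ge4k$. This is about twice the bound for graphs. Our main result removes the factor of two.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there is $d_0$ such that a digraph $D$ with no $(s,t)$-bipartite-hole is Hamiltonian if
\[
\delta^0(D)\ge\max\{s+t-1,\ (1+\epsilon)s,\ (1+\epsilon)t,\ d_0\}.
\]
\end{thm}

The term $s+t-1$ cannot be lowered. Indeed, let $r=s+t-2\ge1$. The graph $K_{r,r+1}$ has minimum degree $r$ and is not Hamiltonian. Both sets of a hole would have to lie in the same part, so there is no $(s,t)$-bipartite-hole.

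Thus Theorem~\ref{thm:main} is exact when $s$ and $t$ are large and their ratio is bounded. In particular, it settles the balanced case for all large $k$, with no restriction on the number of vertices.

\begin{cor}\label{cor:balanced}
For all sufficiently large $k$, the least $d$ such that every digraph with $\delta^0\ge d$ and no $(k,k)$-bipartite-hole is Hamiltonian is $d=2k-1$.
\end{cor}

Since $\max\{s,t\}\le s+t-1$, we also obtain an asymptotically sharp bound in terms of $\ta$ alone.

\begin{cor}\label{cor:alpha}
For every $\epsilon>0$ there is $d_0$ such that every digraph $D$ with $\delta^0(D)\ge(1+\epsilon)\ta(D)+d_0$ is Hamiltonian.
\end{cor}

We do not prove that $\delta^0(D)\ge\ta(D)$ always suffices. Two cases remain: bounded degrees, and very unbalanced holes, where we lose a factor $1+\epsilon$.

\section{Related work}

Bipartite holes in graphs have been studied further since~\cite{MY}. Dragani\'c, Munh\'a Correia and Sudakov~\cite{DMS} extended the theorem to pancyclicity, and Hu, Li and Liu~\cite{HLL} recently returned to edge-disjoint Hamilton cycles. For digraphs, the bound in~\cite{KKS} was proved as a tool for the random perturbation model of Bohman, Frieze and Martin~\cite{BFM}. We have not seen the sharp directed bound conjectured in print; it is the question left open between~\cite{KKS} and~\cite{MY}.

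A neighbouring line of work seeks a directed Chv\'atal--Erd\H{o}s theorem, in terms of connectivity and the largest vertex set spanning no $2$-cycle. Jackson~\cite{J} gave the first bound, and there has been recent progress by Ai and Shi~\cite{AS} and by Li and Ning~\cite{LN}. Those conditions say nothing about digraphs without $2$-cycles, whereas ours does.

The standard tool for dense digraphs is the following theorem of K\"uhn, Osthus and Treglown~\cite{KOT}. An $n$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$.

\begin{thm}\label{thm:KOT}
For every $\eta>0$ there is $\tau_0>0$ such that, if $0<\nu\le\tau\le\tau_0$ and $n$ is sufficiently large, then every $n$-vertex robust $(\nu,\tau)$-outexpander with $\delta^0\ge\eta n$ is Hamiltonian.
\end{thm}

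Our hypothesis does not imply robust expansion. For example, take a hundred disjoint complete digraphs of order $2k$, and destroy all $(k,k)$-bipartite-holes by adding $O(k)$ random arcs. We use Theorem~\ref{thm:KOT} only when $\delta^0$ is close to $n/2$.

The idea we take from~\cite{MY} is to shift the neighbourhoods of the ends of a path along the path, and to join the shifted sets using the absence of a hole. The bound $s+t-1$ enters because a set of that size still has $s$ elements after $t-1$ have been lost. We chain several such steps together so that no segment is reversed.

Several other ingredients are borrowed. Rotations go back to P\'osa~\cite{P}, and directed rotations of this kind appear in~\cite{KKS}. The use of an arc-maximal counterexample follows the closure method of Bondy and Chv\'atal~\cite{BC}. Setting aside a maximal non-expanding set is a standard device; see for example~\cite{PS}. Joining dense pieces along an Euler tour is also familiar, see~\cite{LPY}, and the partition in Section~\ref{sec:half} is of the kind used by DeBiasio and Molla~\cite{DM}.

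\section{Flips and junctions}

From now on we fix $0<\epsilon<1$, and $d$ is a sufficiently large integer. We let $D$ be a digraph on $n$ vertices with no $(s,t)$-bipartite-hole, such that
\begin{equation}\label{eq:setup}
\delta^0(D)\ge d,\qquad d\ge s+t-1,\qquad \max\{s,t\}\le d-\epsilon d/2 .
\end{equation}
These assumptions are preserved when all arcs are reversed and $s,t$ are exchanged. They are also preserved when arcs are added. So if $D$ is not Hamiltonian, we may assume that it is \emph{maximal}: for every non-arc $xy$ with $x\ne y$, there is a Hamilton path from $y$ to $x$.

We write $N^+(X)$ and $N^-(X)$ for the sets of all out-neighbours and all in-neighbours of vertices in $X$. A \emph{linear forest} is a union of vertex-disjoint paths, which may be single vertices. We begin by noting that the two sets in a hole may be allowed to overlap.

\begin{lemma}\label{lem:overlap}
If $|S|\ge s$, $|T|\ge t$ and $|S\cup T|\ge s+t$, then there is an arc from $S$ to $T$.
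\end{lemma}

\begin{proof}
Choose $S_0\subseteq S$ of size $s$, using the vertices of $S\setminus T$ first. Then $|T\setminus S_0|\ge\min\{|T|,|S\cup T|-s\}\ge t$, and $S_0$ sends an arc to $T\setminus S_0$.
\end{proof}

Let $P=v_1\cdots v_n$ be a Hamilton path from $y=v_1$ to $x=v_n$, where $xy$ is not an arc. For $1\le i<n$ we call the arc $v_iv_{i+1}$ \emph{position} $i$, with $\tl(i)=v_i$ and $\hd(i)=v_{i+1}$. To \emph{cut} some positions is to delete these arcs, which splits $P$ into \emph{segments}. We say that $i$ \emph{hits} $j$, and write $i\Rightarrow j$, if $i\ne j$ and $\tl(i)\hd(j)$ is an arc. The shifted neighbourhoods of the ends are
\[
A=\{i:\tl(i)\,y\text{ is an arc}\},\qquad B=\{j:x\hd(j)\text{ is an arc}\}.
\]
Each has size at least $d$. Since $D$ has no $(s,t)$-bipartite-hole, for any sets $I,J$ of positions,
\begin{equation}\label{eq:hit}
\begin{gathered}
\text{if $|I|\ge s$, $|J|\ge t$ and $|i-j|\ge2$ for all $i\in I$ and $j\in J$,}\\
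\text{then some $i\in I$ hits some $j\in J$.}
\end{gathered}
\end{equation}

The simplest directed flip uses $b\in B$ and $a\in A$ with $b<a$ and $b\Rightarrow a$. It gives the Hamilton cycle $v_1\cdots v_b\,v_{a+1}\cdots v_n\,v_{b+1}\cdots v_a\,v_1$. The difficulty is that $B$ may lie after $A$, and then such exchanges split off cycles. One way to rejoin them is as follows.

Call a pair $(S,T)$ of vertex sets with $|S|=|T|\ge2$ a \emph{junction} if, for every bijection $\phi:T\to S$, the following digraph on $T$ is Hamiltonian: it has an arc from $v$ to $v'\ne v$ whenever $\phi(v)v'$ is an arc of $D$. For example, $(S,T)$ is a junction if all arcs from $S$ to $T$ are present.

\begin{lemma}\label{lem:euler}
Let $F$ be a spanning linear forest of $D$. Suppose that its last vertices are partitioned into $S_1,\dots,S_q$ and its first vertices into $T_1,\dots,T_q$, where each $(S_i,T_i)$ is a junction. Form a multidigraph on $\{1,\dots,q\}$ with an arc $ij$ for each path of $F$ from $T_i$ to $S_j$. If this is connected, then $D$ is Hamiltonian.
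\end{lemma}

\begin{proof}
The multidigraph is Eulerian. So the paths can be ordered cyclically in such a way that each path ending in $S_i$ is followed by one starting in $T_i$.

For $i=1,\dots,q$ in turn, break the cyclic order at all transitions from $S_i$ to $T_i$. The resulting pieces define a bijection $T_i\to S_i$. Since $(S_i,T_i)$ is a junction, the pieces can be reassembled into one cyclic order in which these transitions are arcs of $D$. The other transitions are unchanged, so at the end we have a Hamilton cycle.
\end{proof}

\section{Small minimum semidegree}

Here we treat the case that $n$ is much larger than $d$. We show that a maximal counterexample contains a huge complete subdigraph, and then move the ends of a Hamilton path into it. The second step uses the following lemma.

\begin{lemma}\label{lem:move}
Let $F$ be a spanning linear forest of $D$, let $R$ be a set of at least $s+t+1$ isolated vertices of $F$, and let $x\notin R$ be the last vertex of a path $Q$ of $F$. Then there is a spanning linear forest $F'$ in which $x$ is not a last vertex, every first or last vertex already had that role in $F$, and all but at most three vertices of $R$ are isolated.
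\end{lemma}

\begin{proof}
If $x$ sends an arc to the first vertex of a path other than $Q$, add that arc. Otherwise $x$ has no out-neighbour in $R$, and each out-neighbour $w$ of $x$ either is the first vertex of $Q$ or has a predecessor $w^-$ in $F$. Call $w$ \emph{usable} if it is the first vertex of $Q$, or if $w^-$ has an out-neighbour in $R$.

At most $s-1$ vertices outside $R$ have no out-neighbour in $R$, so a usable vertex exists. If a usable $w$ lies off $Q$, replace $w^-w$ by $xw$ and an arc from $w^-$ to $R$. So assume that all usable vertices lie on $Q$, and let $w$ be the earliest. If $w^-$ exists, let $e\in R$ be an out-neighbour of $w^-$.

Choose disjoint $R',R''\subseteq R$, avoiding $e$, with $|R'|=t$ and $|R''|=s$. At most $s-1$ vertices outside $R$ have no out-neighbour in $R'$, and $x$ is one of them. Hence at least $(d-1)-(s-2)\ge t$ out-neighbours $u\ne w$ of $x$ are such that $u^-$ has an out-neighbour $e'\in R'$. These vertices $u$ are usable, so they come after $w$ on $Q$. One of them has an in-neighbour $f\in R''$.

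Replace $Q$ by the path $f\,u\cdots x\,w\cdots u^-e'$ and, if $w^-$ exists, by the initial part of $Q$ up to $w^-$ followed by $e$.
\end{proof}

\begin{lemma}\label{lem:sparse}
There is $C=C(\epsilon)$ such that $D$ is Hamiltonian if $n\ge Cd$.
\end{lemma}

\begin{proof}
Suppose that $D$ is a maximal counterexample. Put $\mu=\epsilon d/2$, and choose constants $\ell$, $K$, $C$, each large in terms of $\epsilon$ and the preceding ones.

Let $X^+$ be a maximal set with $|X^+|\le2d$ and $|N^+(X^+)|\le K|X^+|$. Any $s$ vertices have at least $n-d$ out-neighbours in total, so $|X^+|<s$. By maximality,
\begin{equation}\label{eq:expand}
|N^+(Y)|>K|Y|\quad\text{whenever $Y\cap X^+=\emptyset$ and $1\le|Y|\le d$.}
\end{equation}
Define $X^-$ in the same way using in-neighbours; it satisfies the reversed form of~\eqref{eq:expand}. Let $H$ be the set of vertices outside $N^+(X^+)\cup N^-(X^-)$, so that $|H|\ge n-2Kd$.

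We claim that $H$ induces a complete digraph. Suppose that $x,y\in H$ are distinct and $xy$ is not an arc, and take a Hamilton path $P$ from $y$ to $x$.

\medskip\noindent\emph{Windows.}
Fix $A_0\subseteq A$ and $B_0\subseteq B$, each of size $d$. Let $J^-$ and $J^+$ be the first $d$ and the last $d$ positions. As $C$ is large, there is an interval $Z$ of $(4\ell+9)d$ positions, disjoint from $J^-\cup J^+$, that contains at most $\mu/10$ elements of $A_0\cup B_0$.

Inside $Z$ choose four intervals $W_1,\dots,W_4$ of length $\ell d$, called \emph{windows}. Flank each window by two intervals of length $d$, called its \emph{buffers}. We arrange that these twelve intervals are at distance at least $2$ from one another and from the positions outside $Z$.

An \emph{exit} is a sequence of positions of one of the following two forms.
\begin{description}
\item[(short)] $b\Rightarrow g$, where $b\in B_0\setminus(Z\cup J^+)$ and $g\in W_1\cup W_2$.
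\item[(long)] $b\Rightarrow e\Rightarrow f\Rightarrow z\Rightarrow g$, where $b,z\in B_0\cap J^+$ and $b<z$, one of $e,g$ lies in $W_1$ and the other in $W_2$, and $f\notin Z\cup J^-\cup J^+\cup A_0\cup B_0$.
\end{description}
An \emph{entry} is the mirror image of an exit, using $A_0,J^-,W_3,W_4$ in place of $B_0,J^+,W_1,W_2$. Thus it has the form $g'\Rightarrow a$, or the form $g'\Rightarrow z'\Rightarrow f'\Rightarrow e'\Rightarrow a$ with $z'<a$.

\medskip\noindent\emph{There are many exits.}
Let $F$ be a set of at most $\ell d$ positions outside $Z$, with $|F\cap B_0|\le\mu/10$. We show that the exits avoiding $F$ have at least $\ell d/4$ different last terms.

List $B_0\setminus(Z\cup F)$ as $b_1<\dots<b_m$; then $m\ge s+\mu/2$. Let $Q_j$ be the set of positions in $W_1\cup W_2$ hit by at least one of $b_1,\dots,b_j$. Take the least $j$ with $|Q_j|\ge\ell d/2$. By~\eqref{eq:hit}, $j\le s$.

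If the $b_i$ outside $J^+$ hit at least $\ell d/4$ positions of $W_1\cup W_2$, the short exits suffice. Otherwise $b_j\in J^+$, and the $b_i\in J^+$ with $i\le j$ hit at least $s$ positions of one window, say $W_1$. Call the set of these positions $E$.

Let $G$ be any set of $t$ positions in $W_2\setminus Q_{j-1}$. At most $s-1$ positions outside $Z$ hit nothing in $G$, and $b_1,\dots,b_{j-1}$ are among them. So the set $Y$ of those $b_i$ with $i>j$ that hit a position of $G$ satisfies
\[
|Y|\ge(m-j)-(s-j)\ge\mu/2 .
\]
The heads of the positions in $Y$ are out-neighbours of $x$, and so lie outside $X^-$. They therefore have more than $K\mu/2$ in-neighbours in total. As $K$ is large, at least $t$ positions $f$ outside $Z\cup J^-\cup J^+\cup A_0\cup B_0\cup F$ hit a position of $Y$. By~\eqref{eq:hit}, one such $f$ is hit from $E$. This gives a long exit ending in $G$.

Since $G$ was arbitrary, all but at most $t-1$ positions of $W_2\setminus Q_{j-1}$ are last terms of exits avoiding $F$. There are at least $\ell d/4$ of these, as required. The mirror statement holds for entries.

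\medskip\noindent\emph{Making exits and entries compatible.}
Let $c$ be a large absolute constant. Split $B_0$ into $\lceil50/\epsilon\rceil$ parts, each of size at most $\mu/20$. As $\ell$ is large, the pigeonhole principle gives $cd$ exits with distinct last terms that together meet at most two of these parts. The set $F$ of positions outside $Z$ used by these exits has $|F|\le\ell d$ and $|F\cap A_0|\le\mu/10$. Hence there are $cd$ entries with distinct first terms that avoid $F$.

We pass to subfamilies in which the terms are always arranged in the same way. By the pigeonhole principle, we may assume that:
\begin{itemize}
\item all the exits have the same form, and their terms occur in the same order along $P$;
\item corresponding terms lie in the same window, or in the same one of $J^-$, $J^+$ and the two remaining intervals outside $Z$.
\end{itemize}
We do the same for the entries. Now consider one term of the exits and one term of the entries, both outside $Z$. They never take a common value. Comparing medians, we can keep half of each family so that one of the two terms is always smaller than the other. We do this for each of the at most nine pairs of terms. As $c$ is large, at least $d$ exits and $d$ entries remain.

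Take any remaining exit and entry, and cut all their positions. Add the arcs $x\hd(b)$ and $\tl(a)y$, and the arc $\tl(i)\hd(j)$ for each step $i\Rightarrow j$. The result is a spanning subdigraph consisting of a path from $\hd(g')$ to $\tl(g)$ and possibly some cycles. The way in which the segments are joined does not depend on the choice of exit and entry.

\medskip\noindent\emph{Each cycle contains a whole buffer, or all of $J^-$, or all of $J^+$.}
The only cuts in $Z$ are in windows, with at most one in each. So a cycle that uses an added arc at a window cut contains a buffer. Consider a cycle that uses no such arc. Its added arcs are among
\[
x\hd(b),\qquad \tl(f)\hd(z),\qquad \tl(z')\hd(f'),\qquad \tl(a)y,
\]
and by symmetry we may assume that it uses one of the first two.

Suppose that the exit is short. Then the cycle contains the segment ending at $x$, and the only possible cut in $J^+$ is $a$. If $a\in J^+$, this segment starts at $\hd(a)$, which is entered from a window cut. That has been excluded, so the segment contains $J^+$.

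Suppose that the exit is long. The segment starting at $\hd(z)$ ends at $\tl(a)$, or else ends at $x$ and is followed by the segment starting at $\hd(b)$. The latter segment ends at $\tl(a)$ or $\tl(z)$, and $\tl(z)$ leads to a window cut. So the cycle uses $\tl(a)y$, with $a\in J^+$. Then the entry is short and $J^-$ contains no cut. Hence the segment starting at $y$ contains $J^-$.

\medskip\noindent\emph{Closing the cycle.}
We can therefore fix intervals $I_1,\dots,I_q$ of $d$ uncut positions, one in each cycle, that serve for every choice of exit and entry. Let $T_0$ be the set of last terms of the exits, and let $T_i$ be the set of positions in $I_i$ hit from $T_{i-1}$. By~\eqref{eq:hit} and induction,
\[
|T_i|\ge d-(t-1)\ge s .
\]
So some position in $T_q$ hits the first term $g'$ of an entry. Tracing back, we find an exit with last term $g$, and positions $p_i\in I_i$, such that
\[
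g\Rightarrow p_1\Rightarrow\dots\Rightarrow p_q\Rightarrow g' .
\]
Follow the path from $\hd(g')$ to $\tl(g)$. Then go round the $i$th cycle from $\hd(p_i)$ to $\tl(p_i)$, for $i=1,\dots,q$, and return to $\hd(g')$. This is a Hamilton cycle. The contradiction proves that $H$ is complete.

\medskip
Finally, take any Hamilton path of $D$, and delete its arcs with both ends in $H$. At least $n-6Kd$ vertices of $H$ become isolated. All first and last vertices of the resulting linear forest lie in $H$, except perhaps the two ends of the original path. Lemma~\ref{lem:move} and its mirror image remove these exceptions. Since $H$ is complete, the paths can then be joined into a Hamilton cycle, a contradiction.
\end{proof}

\section{Linear minimum semidegree}

When $d$ is linear in $n$ there may be no room for the windows. Instead, the degrees supply junctions, and we use the absence of holes to link them.

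We need two standard results. The first is the degree form of the regularity lemma for digraphs~\cite{AlS}; see also~\cite{KOT}. Given $0<\lambda\le\rho$, every large digraph $\Gamma$ on at most $n$ vertices has a spanning subdigraph $\Gamma'$, and a vertex partition into an exceptional set of size at most $\lambda n$ and boundedly many \emph{clusters} of a common size $m$, such that:
\begin{itemize}
\item each in-degree and out-degree is at most $2\rho n$ smaller in $\Gamma'$ than in $\Gamma$;
\item in $\Gamma'$ the clusters span no arcs, and each ordered pair of clusters is $\lambda$-regular with density $0$ or at least $\rho$.
\end{itemize}
The pairs of positive density form the \emph{reduced digraph}.

The second is a theorem of Erd\H{o}s~\cite{E}. For fixed $\ell$, $p$ and $c>0$ and large $n$, an $\ell$-partite $\ell$-uniform hypergraph with parts of size at most $n$ and at least $cn^\ell$ edges contains a complete $\ell$-partite subhypergraph with parts of size $p$.

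\begin{lemma}\label{lem:dense}
Let $\sigma>0$ be fixed. If $n-2d\ge\sigma n$ and $d-\max\{s,t\}\ge\sigma n$, and $n$ is sufficiently large, then $D$ is Hamiltonian.
\end{lemma}

\begin{proof}
Suppose that $D$ is a maximal counterexample, and take a Hamilton path $P$ from $y$ to $x$. Choose constants
\[
1/n\ll\lambda\ll\rho\ll\beta\ll1/M\ll\theta\ll\sigma .
\]
The relation $\Rightarrow$ defines a digraph $\Gamma$ on the positions, with minimum semidegree at least $d-2$. In this proof, neighbours of a position are neighbours in $\Gamma$. Apply the regularity lemma to $\Gamma$, and let $R$ be the reduced digraph. Also split the positions into at most $2/\beta$ intervals of length at most $\beta n$, called \emph{blocks}.

\medskip\noindent\emph{Links.}
Let $U$ be the union of the clusters in a terminal strong component of $R$, and $W$ the union of those in an initial strong component. Every position in $U$ has at least $d-4\rho n$ out-neighbours in $U$. Counting arcs shows that at least $d-2\theta n$ positions of $U$ have at least $\theta n$ in-neighbours in $U$.

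Let $U^\circ$ consist of those among them that are preceded, within their own block, by at least $\beta^2n$ positions of $U$. This last condition excludes at most $3\beta n$ positions, so $|U^\circ|\ge d-3\theta n$. Symmetrically, let $W^\circ$ consist of the positions of $W$ that have at least $\theta n$ out-neighbours in $W$ and are followed, within their own block, by at least $\beta^2n$ positions of $W$.

A \emph{link} from $U$ to $W$ is a triple of distinct positions $u\Rightarrow z\Rightarrow w$, where $u\in U^\circ$, $w\in W^\circ$, and the block of $z$ contains neither $u$ nor $w$. We claim that some link avoids any given $6M$ blocks. These blocks contain at most $\theta n$ positions.

If $U=W$, every position of $U$ has at least $d-4\rho n$ in-neighbours and as many out-neighbours in $U$. So $U^\circ$ and $W^\circ$ each omit at most $3\beta n$ positions of $U$, and any $z\in U$ outside the given blocks extends to a suitable link.

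Otherwise $U$ and $W$ are disjoint. Let $U'$ be the part of $U^\circ$ outside the given blocks, so that $|U'|\ge d-4\theta n$. Let $X$ be the set of positions not hit by any element of $U'$ at distance more than $\beta n$. Consider the $|U'|$ runs of $s$ cyclically consecutive elements of $U'$. Any position is within distance $\beta n$ of at most $s+2\beta n$ of the runs. So some run is at distance more than $\beta n$ from at least
\[
|X|\Bigl(1-\frac{s+2\beta n}{|U'|}\Bigr)\ge|X|\,\frac{d-s-5\theta n}{d}
\]
elements of $X$. If $|X|\ge d+\sigma n/4$, this number is at least
\[
(1+\sigma/4)(d-s-5\theta n)\ge d-s+1\ge t,
\]
contrary to~\eqref{eq:hit}. So $|X|<d+\sigma n/4$.

By symmetry, fewer than $d+\sigma n/4$ positions fail to hit an element of $W^\circ$ that lies outside the given blocks and at distance more than $\beta n$. Since $n-2d\ge\sigma n$, some $z$ outside the given blocks belongs to neither exceptional set. This proves the claim.

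\medskip\noindent\emph{Two bundles.}
Choose clusters $V_A$ and $V_B$ that contain at least $\sigma m/2$ elements of $A$ and of $B$, respectively. Choose initial components $W_1,W_2$ and terminal components $U_1,U_2$, not necessarily distinct, such that $R$ has a walk from $W_2$ through $V_B$ to $U_1$, and a walk from $W_1$ through $V_A$ to $U_2$.

For $i=1,2$ take $M$ links from $U_i$ to $W_i$, such that no block meets two of the $2M$ links. For each link $(u,z,w)$ there are at least $\theta^2n^2$ pairs $(p,p')\in U_i\times W_i$ with $p\Rightarrow u$ and $w\Rightarrow p'$. By convexity, for each $i$ some six links share at least $\theta^{12}n^2/2$ such pairs. Their first terms then have at least $\beta^2n$ common in-neighbours in $U_i$, and their last terms have at least $\beta^2n$ common out-neighbours in $W_i$.

From these we keep three links for $i=1$ and two for $i=2$, called \emph{bundle} $1$ and \emph{bundle} $2$. Comparing medians, we can do this so that all the middle terms of one bundle precede all those of the other.

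\medskip\noindent\emph{Two chains of junctions.}
Take a walk $\Omega_1$ in $R$, of bounded length, from $W_2$ through $V_B$ to $U_1$. Assign to each of its terms a \emph{target}, which is a set of at least $\beta^2m$ positions in that cluster. We can arrange that, on distinct terms and in this order, there are targets consisting of:
\begin{enumerate}
\item common out-neighbours of the last terms of bundle $2$ (the first target);
\item for each link $(u,z,w)$ of bundle $2$, positions after $w$ in its block;
\item elements of $B$;
\item for each link $(u,z,w)$ of bundle $1$, positions before $u$ in its block;
\item common in-neighbours of the first terms of bundle $1$ (the last target).
\end{enumerate}
All other targets are whole clusters. Define $\Omega_2$, from $W_1$ through $V_A$ to $U_2$, in the same way, with the bundles exchanged and with $A$ in place of $B$.

Let $T_1,\dots,T_\ell$ be the targets of one of these walks. Put $T'_\ell=T_\ell$, and let $T'_i$ consist of the elements of $T_i$ with at least $\rho|T'_{i+1}|/2$ out-neighbours in $T'_{i+1}$. Regularity gives $|T'_i|\ge\beta^2m/2$ for all $i$. So there are at least $(\rho\beta^2m/4)^\ell$ sequences $p_1\Rightarrow\dots\Rightarrow p_\ell$ with $p_i\in T_i$. By Erd\H{o}s's theorem there are sets $E_i\subseteq T_i$, of any prescribed constant size, such that every element of $E_i$ hits every element of $E_{i+1}$.

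We shrink the sets $E_i$ of both walks to triples whose spans are pairwise disjoint and contain no position of a link. To do so, scan $P$ from left to right. Stop at each position of a link. Also stop whenever a set not yet dealt with has three elements since the previous stop, and keep those three. The number of stops is bounded, and each costs every other set at most three elements. So this succeeds if the sets were large enough.

Finally, discard one element from each $E_i$ that comes before the target in $B$ on $\Omega_1$, and from each $E_i$ that comes after the target in $A$ on $\Omega_2$.

Cut all positions in the sets $E_i$, calling these the \emph{ordinary} cuts. Also cut all positions of the five links, and for each link add the arcs $\tl(u)\hd(z)$ and $\tl(z)\hd(w)$. The vertices that now lack an out-arc or an in-arc fall into junctions, as follows.

For $\Omega_1$, take the pairs $(\tl(E_i),\hd(E_{i+1}))$, adding $x$ to the tails when $E_{i+1}$ lies in the target in $B$. Also pair the tails of the last terms of bundle $2$ with $\hd(E_1)$, and pair $\tl(E_\ell)$ with the heads of the first terms of bundle $1$. Do the same for $\Omega_2$ with the bundles exchanged, adding $y$ to the heads when $E_i$ lies in the target in $A$. In every pair the two sides have equal size, two or three, and all arcs from the first side to the second are present.

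\medskip\noindent\emph{No cycle has been created.}
In a cycle, each segment would start at some $\hd(z)$ or $\hd(w)$, and end at some $\tl(u)$ or $\tl(z)$. There is an ordinary cut after each $w$ in its block, and one before each $u$ in its block. Hence a segment of the cycle that starts at $\hd(w)$ must end at $\tl(u)$ for the same link, and conversely.

So whenever the cycle leaves $P$ at $\tl(z)$, it returns at $\hd(z)$ and continues to a later middle term. This cannot go on for ever. Thus we have a spanning linear forest.

\medskip\noindent\emph{The junctions are connected.}
Two consecutive elements of $E_i$ bound a segment that joins the junction before $E_i$ to the junction after it. So the junctions of each walk lie in one component of the multidigraph in Lemma~\ref{lem:euler}. Suppose that the two components are different. Colour each segment $1$ or $2$ according to the component containing its path. The colour does not change at an ordinary cut.

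Consider a link $(u,z,w)$ of bundle $1$. The segment starting at $\hd(u)$ has colour $1$, and the segment ending at $\tl(w)$ has colour $2$. There is an ordinary cut of colour $1$ before $u$ in its block. The only other kind of cut that could lie between the two is $w$, and this is impossible because $\tl(w)$ would then have colour $1$. So the segment ending at $\tl(u)$ has colour $1$. In the same way, the segment starting at $\hd(w)$ has colour $2$.

It follows that the colour does not change at $u$ or at $w$, and that it changes from $2$ to $1$ at $z$. For bundle $2$ the same holds with the colours exchanged. Thus the colour changes only at middle terms. But two middle terms of bundle $1$ have no other middle term between them, and the colour changes from $2$ to $1$ at both. This is a contradiction.

Hence Lemma~\ref{lem:euler} applies, and $D$ is Hamiltonian.
\end{proof}

\section{Extremal condition for a directed Hamilton cycle}\label{sec:half}

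It remains to consider $d$ close to $n/2$, which is where the extremal example lies. We first give a preliminary lemma, which will correct the imbalance in a nearly bipartite digraph.

\begin{lemma}\label{lem:forest}
Suppose that $d\le n/2$. Let $S,T$ be vertex sets with $|S|+|T|=n+\Delta$, where $0\le\Delta\le n/10$, $|S|\ge s+2\Delta$ and $|T|\ge t+2\Delta$. Then there is a linear forest with $\Delta$ arcs, all from $S$ to $T$.
\end{lemma}

\begin{proof}
Among linear forests of arcs from $S$ to $T$, choose $F$ with as many arcs as possible. Subject to this, let $F$ have as many non-trivial paths starting in $T$ as possible. Suppose that $F$ has $|F|<\Delta$ arcs. Let $O$ be the set of vertices incident with no arc of $F$.

There is no arc from $S\cap O$ to $T\cap O$, so Lemma~\ref{lem:overlap} gives $|(S\cup T)\cap O|\le d\le n/2$. Since $|S\cap O|+|T\cap O|\ge n-3\Delta$, there is a vertex $u\in S\cap T\cap O$. It has at least $d-(n-|T|)$ out-neighbours in $T$.

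Let $v$ be one of them. Then $v$ has a predecessor $v^-$ in $F$, as otherwise we could add $uv$. Replacing $v^-v$ by $uv$ does not improve $F$, so $v^-$ is the first vertex of its path and lies in $T$. Moreover, if the last vertex $x$ of this path lies in $S$, then $xv^-$ is not an arc; otherwise we could replace $v^-v$ by both $uv$ and $xv^-$.

Let $S'$ be the set of vertices of $S$ with no out-arc in $F$. Let $T'$ consist of $T\cap O$ and all the vertices $v^-$ just found. By the choice of $F$ and the previous paragraph, there is no arc from $S'$ to $T'$. The vertices $v^-$ lie outside $S'$, so
\[
|S'\cup T'|\ge(|S|-|F|)+(d-n+|T|)=d+\Delta-|F|\ge s+t .
\]
Also $|S'|\ge s$ and $|T'|\ge t$. This contradicts Lemma~\ref{lem:overlap}.
\end{proof}

\begin{lemma}\label{lem:half}
There is $\gamma=\gamma(\epsilon)>0$ such that $D$ is Hamiltonian if $n-2d<\gamma n$.
\end{lemma}

\begin{proof}
Choose $1/n\ll\gamma\ll\xi\ll\epsilon$. By Theorem~\ref{thm:GH} we may assume that $d<n/2$, and then $\max\{s,t\}\le n/2-\epsilon n/4$. By Theorem~\ref{thm:KOT} we may assume that $D$ is not a robust $(\gamma^2,\gamma)$-outexpander.

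Take a set $S$ that witnesses this, and let $T$ be the set of vertices with fewer than $\gamma^2n$ in-neighbours in $S$. Then $|S|,|T|\ge\gamma n/2$ and $|S|+|T|>(1-\gamma^2)n$, and at most $\gamma^2n^2$ arcs go from $S$ to $T$. Counting the arcs that leave $S$, and those that enter $T$, gives $|S|,|T|\le n-d+2\gamma n$. So both sets have size $(1/2\pm3\gamma)n$. The same counts show that only $O(\gamma n^2)$ arcs are missing from $S$ to $V(D)\setminus T$, and likewise from $V(D)\setminus S$ to $T$.

Start with $S_1=S$, $T_2=T$ and their complements $S_2$, $T_1$. Reassign the $O(\sqrt\gamma\,n)$ atypical vertices according to where most of their neighbours lie. We obtain two partitions $V(D)=S_1\cup S_2=T_1\cup T_2$ such that, for $i=1,2$:
\begin{description}
\item[(a)] $S_i$ and $T_i$ have size $(1/2\pm\xi)n$;
\item[(b)] every vertex of $S_i$ has at least $n/5$ out-neighbours in $T_i$, and all but $\xi n$ of them have at least $|T_i|-\xi n$;
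\item[(c)] every vertex of $T_i$ has at least $n/5$ in-neighbours in $S_i$, and all but $\xi n$ of them have at least $|S_i|-\xi n$.
\end{description}
By symmetry we may assume that $\Delta=|S_1|-|T_1|=|T_2|-|S_2|$ is non-negative. Note that $\Delta\le2\xi n$.

We choose a linear forest $F$ as follows.
\begin{itemize}
\item If $T_1\cap S_2\ne\emptyset$, take $\Delta$ arcs from $S_1$ to $T_2$ by Lemma~\ref{lem:forest}. These avoid $T_1\cap S_2$.
\item If $T_1\cap S_2=\emptyset$, then $T_1\subseteq S_1$ and $S_2\subseteq T_2$. Greedily choose $\Delta+1$ arcs from $T_1$ to $S_2$ and one arc from $S_2$ to $T_1$, all vertex-disjoint. This is possible because both sets always retain at least $\max\{s,t\}$ unused vertices.
\end{itemize}
Add all other vertices to $F$ as trivial paths. In either case, some path of $F$ starts in $T_1$ and ends in $S_2$. Let $S'_i$ be the set of last vertices in $S_i$, and $T'_i$ the set of first vertices in $T_i$. Then $|S'_i|=|T'_i|$, so by Lemma~\ref{lem:euler} it suffices to show that $(S'_i,T'_i)$ is a junction.

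Put $m=|T'_i|$, and consider the digraph defined by a bijection $T'_i\to S'_i$. By (a)--(c), it has minimum semidegree at least $m/4$, and all but at most $m/50$ of its vertices have both degrees at least $0.9m$.

Greedily extend the exceptional vertices to disjoint three-vertex paths with non-exceptional ends. Contract each path to a vertex that has the in-neighbours of its first vertex and the out-neighbours of its last. The result has at most $m$ vertices and minimum semidegree at least $m/2$. It is Hamiltonian by Theorem~\ref{thm:GH}, and hence so is the digraph before contraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon<1$. Take $C$ from Lemma~\ref{lem:sparse} and $\gamma$ from Lemma~\ref{lem:half}. Put $\sigma=\min\{\gamma,\epsilon/(2C)\}$, and let $d_0$ be sufficiently large. With $d=\delta^0(D)$, the conditions in~\eqref{eq:setup} hold.

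If $n\ge Cd$, apply Lemma~\ref{lem:sparse}. If $n-2d<\gamma n$, apply Lemma~\ref{lem:half}. Otherwise $n-2d\ge\sigma n$ and $d-\max\{s,t\}\ge\epsilon d/2\ge\sigma n$, so Lemma~\ref{lem:dense} applies.
\end{proof}

Corollary~\ref{cor:balanced} follows by taking $\epsilon=1/2$ and using the example $K_{2k-2,2k-1}$. Corollary~\ref{cor:alpha} is immediate.

\section{Concluding remarks}

We have shown that forbidding a large $(k,k)$-bipartite-hole leads to the same Hamiltonicity threshold in digraphs as in graphs. We conjecture that every digraph $D$ on at least two vertices with $\delta^0(D)\ge\ta(D)$ is Hamiltonian. This would contain both Theorem~\ref{thm:GH} and the theorem of McDiarmid and Yolov.

Our proof needs $\delta^0(D)$ to exceed $\max\{s,t\}$ by a constant factor, because it repeatedly sets aside a small proportion of a neighbourhood. Also, the regularity lemma makes $d_0$ enormous. A proof of Corollary~\ref{cor:balanced} for every $k$ would be of interest, as would a version giving cycles of all lengths.

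\end{document}
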